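\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\KhR}{\mathit{KhR}_2}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{[\![#1]\!]}

\title{A monodromy theorem for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov homology is a functor, so a link that moves about and returns to itself acts on its own homology. The group of such motions can be large; it often contains pure braid groups. We prove that for every link in $S^3$ an explicit subgroup of finite index acts, up to sign, by unipotent matrices. Hence all eigenvalues of all motions are roots of unity, and every Khovanov monodromy group is virtually nilpotent. The proof follows eigenvalues through two operations that change the link: smoothing a crossing, and blowing up the $4$--ball.
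\end{abstract}

\maketitle

\section{Introduction}

A homology theory that is also a functor does more than attach groups to objects. Let an object wander and come back, and its homology comes back transformed by a matrix. Ordinary homology shows that such matrices can be of two very different kinds. Loops of closed surfaces produce every integral symplectic matrix, including those whose powers grow exponentially. But when a projective manifold circles a degeneration, the classical monodromy theorem \cite{La} says that every eigenvalue is a root of unity. Which kind of matrix does Khovanov homology produce?

Khovanov's theory \cite{Kh1} was shown to be a functor, up to sign, by Jacobsson \cite{Ja}, Khovanov \cite{Kh3} and Bar-Natan \cite{BN}. Morrison, Walker and Wedrich \cite{MWW} carried this from $\R^3$ to $S^3$. So the \emph{symmetry group} $\Sym(L)$ of an oriented link acts on $\Kh(L)$ up to sign. Here $\Sym(L)$ is the group of isotopy classes of diffeomorphisms of the pair $(S^3,L)$ that preserve both orientations. Every loop of isotopies of $L$ acts through it.

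Bar-Natan's proof of functoriality rests on the fact that for certain simple tangles nothing can happen: their complexes have no automorphisms except $\pm1$. For links something does happen. Jacobsson found loops that act non-trivially, and introduced the resulting monodromy groups and Lefschetz polynomials. The action has since been understood for special motions. Grigsby, Licata and Wehrli \cite{GLW} treated the braiding of parallel copies of a knot. Gujral and Levine \cite{GL} showed that the motion of one split piece around another is invisible. Corrigan, Ferretti, Nonino and Terron \cite{CFNT} studied split links and computed the groups for unions of unknots and Hopf links. We know of no earlier result that constrains the monodromy of an arbitrary link.

The purpose of this article is to give one. Call an automorphism $u$ of a finite dimensional vector space \emph{$\pm$unipotent} if $u$ or $-u$ is unipotent.

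\begin{theorem}[The Monodromy Theorem]\label{thm:main}
For every link $L\subset S^3$, the group $\Sym(L)$ has a normal subgroup $\Sym_0(L)$ of finite index all of whose elements act on $\Kh(L;\Q)$ by $\pm$unipotent maps. In particular, every eigenvalue of every symmetry is a root of unity, and the image of $\Sym(L)$ in $\operatorname{Aut}\Kh(L;\Z)/\pm1$ is virtually nilpotent.
\end{theorem}

The subgroup $\Sym_0(L)$ is defined geometrically in Section~\ref{sec:main}. Thus the eigenvalues of the monodromy are governed by a finite group that can be read from the torus decomposition of the link exterior.

The theorem has two limits. It concerns only cobordisms that are traces of isotopies, and it bounds the monodromy from above without computing it. Section~\ref{sec:odds} says what is left open.

\subsection{Executive summary}
Experts may find these two paragraphs enough.

\subsubsection{Where is the difficulty?}
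For a non-split link, the infinite part of $\Sym(L)$ comes from twists along tori and from braiding the boundary components of Seifert fibered pieces. Suppose that everything being braided lies in solid tori. We can then smooth all crossings inside these solid tori without disturbing the motion, and skein exact sequences reduce us to parallel circles, which are covered by \cite{GLW}. But the objects being braided may be knot exteriors, as when connected summands of a companion knot pass through one another. Then no crossing of the summands can be smoothed, since each summand must serve as a tunnel for the others.

\subsubsection{How we get around it}
We unknot the tunnels. A crossing change in a tunnel is a $\pm1$ surgery on an unknot $C$ that the motion never touches, and that surgery is the boundary of a blow-up of the $4$--ball. Computing the skein lasagna module of the blow-up in two ways shows that the homology after surgery is an equivariant subquotient of the homologies before surgery, with cables of $C$ added. The added cables may be complicated. But once the tunnels are unknotted they lie in solid tori, where their crossings can be smoothed.

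\subsection{The plan}
Section~\ref{sec:motion} describes the motions that matter, and Section~\ref{sec:tools} lists what we borrow. Sections~\ref{sec:smooth} and~\ref{sec:twist} treat the two operations, smoothing and twisting. They are combined in Section~\ref{sec:fibered}, and Theorem~\ref{thm:main} is proven in Section~\ref{sec:main}. Section~\ref{sec:cons} draws consequences for Lefschetz polynomials, braids, surfaces and tangles.

\subsection{Debts}
The local formalism, and the Lefschetz numbers of tangle complexes used in Section~\ref{sec:smooth}, come from \cite{BN}. Simplifying a submanifold of $S^3$ by re-embedding it is an idea of Fox \cite{Fo}. We learned the use of blow-ups in lasagna theory from \cite{MN,RW}. In link Floer homology, Sarkar's basepoint-moving map \cite{Sa} is an earlier example of a motion that acts unipotently.

\section{A motion worth watching}\label{sec:motion}

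Tie three different knots in a long tube, one after another, and close the tube up. Shrink the first knot and slide it along the tube through the second. Then shrink the second and slide it through the first. The tube is back where it started, and so is any link $L$ that we had drawn inside it. Combining such moves gives an action of the pure braid group on three strands, pseudo-Anosov braids included. The resulting diffeomorphisms of $S^3$ may be taken to be the identity on the tube and on the three knot exteriors. What remains of $S^3$ is the product of a circle with a disk with three holes, and there they have the following form.

\begin{definition}
Let $P$ be a compact connected surface with non-empty boundary, and let $M=P\times S^1$. A \emph{fibered twist} of $M$ is a diffeomorphism
\[
\varphi(x,\theta)=(g(x),\,\theta+\chi(x))
\]
with $g=\mathrm{id}$ and $\chi=0$ near $\partial P$. Equivalently, $\varphi$ commutes with the circle action and is the identity near $\partial M$.
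\end{definition}

If $M$ is embedded in $S^3$, we extend $\varphi$ by the identity. It is then a symmetry of every link in the complement of $M$. Dehn twists along tori are the fibered twists for which $P$ is an annulus.

\section{Tools}\label{sec:tools}

Coefficients are rational unless we say otherwise. We use the original theory, with Frobenius algebra $V=\Q[x]/(x^2)$. We write $\br{T}$ for the complex of a tangle $T$ in the dotted cobordism category of \cite[Section 11.2]{BN}. We often use Cerf's theorem \cite{Ce}: a diffeomorphism of a $3$--ball that fixes the boundary is isotopic to the identity rel boundary.

\subsection{Symmetries act}
We need four known facts.

\begin{enumerate}
\item[(K1)] An orientation preserving diffeomorphism $f$ of $S^3$ induces an isomorphism $\Kh(f)\colon\Kh(L;\Z)\to\Kh(fL;\Z)$, defined up to sign. It respects composition, and is unchanged by isotopies of $f$ through maps that carry $L$ to $fL$. If $f$ is the end of a compactly supported isotopy of $\R^3$, then $\Kh(f)$ is the cobordism map of the trace of that isotopy \cite{BN,MWW}.

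\item[(K2)] Complexes and cobordism maps are defined for tangles, and they respect planar composition. Orientations serve only to fix the gradings \cite{BN}.

\item[(K3)] The homology of the mirror image of $L$ is dual to $\Kh(L)$. The mirror image of a symmetry $f$ acts on it by the inverse transpose of $\Kh(f)$, up to sign \cite{Kh1,Kh3}.

\item[(K4)] Let $L=L_1\sqcup\dots\sqcup L_k$ be a split union, and let $f$ preserve each $L_i$. Then $\Kh(f)$ is, up to sign, the tensor product of the maps that $f$ induces on the spaces $\Kh(L_i)$. This is \cite[Theorem 1.2]{GL}, applied to the trace of an isotopy.
\end{enumerate}

We say that a symmetry $f$ is \emph{tame on $L$} if $\Kh(f)$ is $\pm$unipotent on $\Kh(L)$. By (K3), this is unaffected by taking mirror images. If $f$ is the identity near $L$, then by (K2) it is also unaffected by the orientation of $L$.

\subsection{Parallel circles}
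The next lemma is due to Grigsby, Licata and Wehrli \cite[Section 7]{GLW}; see also \cite{HRW,RW}. We need it in the presence of further components, so we recall the argument.

\begin{lemma}\label{lem:GLW}
Suppose that two components of $L$, oriented in parallel, bound an annulus $A$ that misses the other components. Let $\sigma$ exchange them by turning $A$ over about its core. Then $\Kh(\sigma)^2=\pm1$.
\end{lemma}

\begin{proof}
Draw $A$ as a thin blackboard framed band. Here is a movie of $\sigma$. Create two crossings $c,c'$ between the edges of the band by an $R2$ move. Carry $c$ once around the band until it meets $c'$ from the other side. Then cancel the two.

On its journey $c$ takes part only in $R3$ moves in which a third strand passes over or under it. As in \cite[Section 4.3]{BN}, the map of such a move can be taken to be a triangular map between the cones associated with $c$. Its two diagonal entries are equivalences between tangles that are $\Kh$--simple in the sense of \cite[Section 8.3]{BN}. So, up to sign and homotopy, they are the maps of the evident isotopies.

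The two $R2$ maps involve only two smoothings: the one in which $c$ and $c'$ are both smoothed along the band, and the one in which both are smoothed across it. The smoothing of $c'$ never changes on the way, so only the diagonal entries contribute. We get
\[
\Kh(\sigma)=\pm1\pm E,
\]
where $E$ is the map of the cobordism that erases $\partial A$ along $A$ and then draws it again.

Drawing and then erasing creates a torus that bounds a solid torus disjoint from the rest of the cobordism. By neck cutting, this torus evaluates to $\pm2$. Hence $E^2=\pm2E$. So one of $\pm\Kh(\sigma)$ is diagonalizable, with eigenvalues in $\{1,-1\}$ or in $\{1,3\}$. It is invertible over $\Z$, so $3$ does not occur.
\end{proof}

\subsection{Lasagna}
Let $\KhR$ be the $\mathfrak{gl}_2$ version of the theory, in which the signs are fixed \cite{Bl,MWW}. Up to gradings it is the Khovanov homology of the mirror image, and its cobordism maps agree with the ones above up to sign \cite{BHPW}. So tameness may be tested on $\KhR$.

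For a compact oriented $4$--manifold $X$ and a framed oriented link $L\subset\partial X$, let $\cS(X;L)$ be the skein lasagna module of \cite{MWW}, built from $\KhR$ over $\Q$. It is spanned by surfaces in $X$ that end on $L$ and on labelled links in the boundaries of small balls. It is graded by their homology classes, and diffeomorphisms of $(X,L)$ act on it. We need four facts about it.

\begin{enumerate}
\item[(L1)] $\cS(B^4;L)=\KhR(L)$, and a diffeomorphism of $B^4$ acts through its restriction to the boundary \cite{MWW}.

\item[(L2)] Let $X$ be $B^4$ with a $2$--handle attached along a framed knot $C$, and let $L$ miss the attaching region. Write $\cS(X;L)=\bigoplus_{\alpha\in\Z}\cS_\alpha$, according to the intersection number with the cocore. Let $C(a,b)$ consist of $a$ positively and $b$ negatively oriented parallel copies of $C$. Capping these off with copies of the core gives a map
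\[
\KhR(L\cup C(a,b))\longrightarrow\cS_{a-b}.
\]
Its image is contained in the image for $(a+1,b+1)$, and $\cS_{a-b}$ is the union of these images. This is part of the $2$--handle formula of \cite{MN,MaWW}.

\item[(L3)] For a boundary connected sum, the gluing map
\[
\cS(X_1;L_1)\otimes\cS(X_2;L_2)\longrightarrow\cS(X_1\natural X_2;L_1\sqcup L_2)
\]
is an isomorphism \cite{MN}.

\item[(L4)] For one of the two framings $\pm1$ of the unknot $C$, the manifold $X$ of (L2) has $\cS(X;\emptyset)\neq0$ \cite{MN,RW}. We will not need to know which.
\end{enumerate}

\section{Smoothing a crossing}\label{sec:smooth}

\subsection{Statement}

\begin{proposition}\label{prop:smooth}
Let $f$ be a diffeomorphism of $S^3$ that is the identity near a link $L$ and near a ball $B$.
\begin{enumerate}
\item Suppose that $L\cap B$ is an unknotted circle $O$ in the interior of $B$. If $f$ is tame on $L\setminus O$, then it is tame on $L$.
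\item Suppose that $L\cap B$ is a single crossing, and let $L_0$ and $L_1$ be its smoothings. If $f$ is tame on $L_0$ and on $L_1$, then it is tame on $L$.
\end{enumerate}
\end{proposition}

\subsection{Proof}
Choose coordinates in which the complementary ball $B'$ is a cylinder $D^2\times[-1,1]$, and $L\cap B$ is drawn in the plane outside $D^2$. By Cerf's theorem, $f$ is the end of an isotopy supported in $B'$. The trace of this isotopy is a cobordism from the tangle $T=L\cap B'$ to itself. Fix a chain map $\Phi\colon\br T\to\br T$ that represents it; its degree is zero. By (K1) and (K2), the same $\Phi$ computes $\Kh(f)$ for each way of completing $T$ outside $D^2$.

In case (1) this says that $\Kh(f)$ acts on $\Kh(L\setminus O)\otimes V$ through the first factor, and we are done.

In case (2), the complex of $L$ is the cone of a saddle map between the complexes of $L_0$ and $L_1$. So $\Phi$ acts on the long exact sequence
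\[
\cdots\to\Kh(L_1)\to\Kh(L)\to\Kh(L_0)\to\Kh(L_1)\to\cdots.
\]
By assumption $\Phi$ has a single eigenvalue $\epsilon_i\in\{\pm1\}$ on $\Kh(L_i)$. It is enough to show that $\epsilon_0=\epsilon_1$, and for this we count modulo $3$.

Work over $\Z$, and replace each closed circle in $\br T$ by two shifted copies of the empty set. Every term is now a shifted copy of one of the two crossingless pairings of four points. A degree zero endomorphism of a pairing is an integer multiple of the identity. Let $\alpha,\beta\in\Z$ be the alternating sums of the diagonal entries of $\Phi$ over the terms of the two kinds. Closing a pairing against itself gives two circles and a space of dimension $4$. Closing it against the other pairing gives a space of dimension $2$. So the Lefschetz numbers of $\Phi$ on $L_0$ and $L_1$, with the quantum grading forgotten, are $4\alpha+2\beta$ and $2\alpha+4\beta$. Their sum is divisible by $3$.

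Let $\chi_i$ be the Euler characteristic of the complex of $L_i$. The last paragraph applies both to $\Phi$ and to the identity map, and gives
\[
\epsilon_0\chi_0+\epsilon_1\chi_1\equiv0\equiv\chi_0+\chi_1\pmod 3.
\]
But $\chi_0$ is, up to sign, the value at $q=1$ of the unnormalized Jones polynomial of $L_0$. This is a power of $2$. Hence $\epsilon_0=\epsilon_1$. \qed

\section{Twisting along an unknot}\label{sec:twist}

\subsection{Statement}
Let $M$ be a compact $3$--manifold, and let $\varphi$ be a diffeomorphism of $M$ that is the identity near $\partial M$. For an embedding $j\colon M\to S^3$, let $\varphi_j$ be the extension of $j\varphi j^{-1}$ by the identity.

\begin{definition}
The embedding $j$ is \emph{good} if $\varphi_j$ is tame on every link in $S^3\setminus j(M)$.
\end{definition}

Let $C$ be an unknot in the complement of $j(M)$. Surgery on $C$ with coefficient $\pm1$ gives $S^3$ again, and hence a new embedding $j'$ of $M$. We say that $j'$ is obtained from $j$ by a \emph{twist}. The relation is symmetric, since the core of the surgery solid torus is an unknot along which the twist can be undone.

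\begin{proposition}\label{prop:twist}
If $j'$ is obtained from a good embedding $j$ by a twist, then $j'$ is good.
\end{proposition}

The links in the definition must be arbitrary for this to work. To handle one link after the twist, we use infinitely many links before it.

\subsection{Proof}
Taking mirror images reverses the sign of the surgery and preserves goodness. So we may assume that the sign is the one in (L4). Put $f=\varphi_j$ and $f'=\varphi_{j'}$.

Let $L'$ be a link in the complement of $j'(M)$. After an isotopy in that complement, $L'$ misses the surgery solid torus. It then corresponds to a link $L$ in the original sphere. Give it any framing and orientation.

Let $X$ be $B^4$ with a $2$--handle attached along $C$, so that $(\partial X,L)=(S^3,L')$. Extend $f$ over $B^4$, as a product near the boundary, and then by the identity over the handle. This gives a diffeomorphism $F$ of $X$ whose restriction to the boundary is $f'$. We compute its action on $\cS(X;L)$ twice.

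\smallskip\noindent\textbf{From the handle.}
The maps of (L2) intertwine $\KhR(f)$ with $F$, because $F$ is the identity on the handle. Each link $L\cup C(a,b)$ misses $j(M)$, so $f$ is tame on it. Thus $\cS_\alpha$ is an increasing union of finite dimensional invariant subspaces, on each of which $F$ is $\pm$unipotent. The signs must agree as soon as these subspaces are non-zero. Hence:
\begin{equation}\label{eq:local}
\text{for each $\alpha$ there is a sign $\epsilon$ such that $F-\epsilon$ is locally nilpotent on $\cS_\alpha$.}
\end{equation}
The same holds with $L$ replaced by the empty link. So by (L4) there is a non-zero $w\in\cS(X;\emptyset)$, lying in a single homology class, with $Fw=\pm w$.

\smallskip\noindent\textbf{From the boundary.}
After an isotopy rel boundary, $F$ is $f'\times\mathrm{id}$ on a collar $\partial X\times[0,1]$. Let $D$ be a small $3$--ball in the surgery solid torus, so that $f'$ is the identity near $D$. Put
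\[
B=(\partial X\setminus\operatorname{int}D)\times[0,1],\qquad X_0=\overline{X\setminus B}.
\]
Then $B$ is a $4$--ball with $L'$ in its boundary, $X=B\natural X_0$, and $F$ preserves both summands. By (L3), applied to $L'$ and to the empty link, there are $F$--equivariant isomorphisms
\[
\cS(X;L)\cong\cS(B;L')\otimes\cS(X_0;\emptyset),\qquad \cS(X_0;\emptyset)\cong\cS(X;\emptyset).
\]
The sphere $\partial B$ is the union of the ball $\partial X\setminus\operatorname{int}D$, on which $F=f'$, and a ball that misses $L'$. By Cerf's theorem we may ignore the second ball. So by (L1), $F$ acts on $\cS(B;L')=\KhR(L')$ as $\KhR(f')$.

\smallskip\noindent\textbf{Comparison.}
The subspace $\KhR(L')\otimes w$ of $\cS(X;L)$ is invariant, and $F$ acts on it as $\pm\KhR(f')$. It lies in a single summand $\cS_\alpha$, since any two surfaces in the ball $B$ with boundary $L'$ are homologous. By \eqref{eq:local}, $\KhR(f')$ is $\pm$unipotent. \qed

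\section{Fibered twists}\label{sec:fibered}

\subsection{Statement}

\begin{theorem}\label{thm:fibered}
Let $M=P\times S^1$ be embedded in $S^3$, and let $\varphi$ be a fibered twist of $M$. Then $\varphi$ is tame on every link in the complement of $M$.
\end{theorem}

In other words, every embedding of $M$ is good.

\subsection{Preliminaries}
There are no Klein bottles and no non-separating tori in $S^3$, so $P$ is planar. Each boundary torus of $M$ bounds one component of the closure of $S^3\setminus M$. We call these components the \emph{holes}.

Call a hole \emph{regular} if it is a solid torus whose meridian meets a fiber $\{x\}\times S^1$ exactly once. The circle action extends freely over such a hole. Call the embedding \emph{standard} if all holes but at most one are regular.

\begin{lemma}\label{lem:standard}
Standard embeddings are good.
\end{lemma}

\begin{proof}
Leave out one hole so that all the others are regular. The union of $M$ with these others is a principal circle bundle over a disk. Write it as $D^2\times S^1$, with the regular holes being $D_i\times S^1$ for disjoint disks $D_i\subset D^2$. In these coordinates $\varphi$ is still of the form $(g(x),\theta+\chi(x))$, with $g=\mathrm{id}$ and $\chi=0$ near $\partial D^2$ and on every $D_i$.

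Let $L$ be a link in the complement of $M$. Its part in $D_i\times S^1$ has a diagram on the annulus $I_i\times S^1$, where $I_i$ is a diameter of $D_i$. Each crossing of these diagrams has a ball neighbourhood on which $\varphi$ is the identity. By Proposition~\ref{prop:smooth}(2) and induction, we may assume that they have no crossings. By Proposition~\ref{prop:smooth}(1), we may then remove their contractible circles, innermost first. So we may assume that
\[
L\cap(D^2\times S^1)=\{p_1,\dots,p_n\}\times S^1.
\]
Orient these circles in parallel. The part of $L$ in the remaining hole is arbitrary.

The map $\chi\colon D^2\to S^1$ is null-homotopic rel boundary. A null-homotopy gives an isotopy from $\varphi$ to $g\times\mathrm{id}$ through diffeomorphisms that preserve $L$. The class of $g$ in the mapping class group of $(D^2,\{p_1,\dots,p_n\})$ is a pure braid. It is therefore a product of squares of half twists and their inverses. A half twist along an arc $\gamma$, crossed with $S^1$, turns over the annulus $\gamma\times S^1$. By Lemma~\ref{lem:GLW}, $\Kh(\varphi)=\pm1$ on this link.
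\end{proof}

\begin{lemma}\label{lem:reembed}
Every embedding of $M$ can be made standard by finitely many twists.
\end{lemma}

\begin{proof}
Suppose first that some hole $W$ is not a solid torus. By Alexander's theorem, the closure $U$ of $S^3\setminus W$ is a solid torus. It contains $M$ and all the other holes. Unknot the core of $U$ by crossing changes. Each crossing change is a $\pm1$ surgery on an unknot that we may take outside $U$, so it is a twist. Afterwards $W$ has been replaced by a solid torus, and the other holes have kept their diffeomorphism types. Repeating this, we make all the holes $W_1,\dots,W_r$ solid tori.

Let $m_i$ be the meridian of $W_i$, and let $\Delta_i\ge0$ be its geometric intersection number with the fiber. Killing the fiber in $\pi_1(S^3)$ shows that the group
\[
\langle c_1,\dots,c_r\mid c_1\cdots c_r=1,\ c_i^{\Delta_i}=1\rangle
\]
is trivial. If some $\Delta_i$ is zero, this group is the free product of the groups $\Z/\Delta_k$ for $k\ne i$. Then all other $\Delta_k$ equal $1$, and the embedding is standard. If no $\Delta_i$ is zero, then at most two exceed $1$, since otherwise the group maps onto a non-trivial triangle group.

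So the only case left is $\Delta_1,\Delta_2\geq2$ with all other holes regular. Then the union of $M$ with the regular holes is $T^2\times I$, and we have a genus one Heegaard splitting of $S^3$. Thus the cores of $W_1$ and $W_2$ are unknots, and $m_1,m_2$ form a basis of $H_1(T^2)$. In this basis the fiber has coordinates $(\pm\Delta_2,\pm\Delta_1)$, so $\Delta_1$ and $\Delta_2$ are coprime.

A twist along the core of $W_1$ replaces $m_1$ by $m_1\pm m_2$, with a sign of our choice. So we can replace $\Delta_1$ by $|\Delta_1-\Delta_2|$ and leave everything else alone. The same goes for $W_2$. Euclid's algorithm now brings one of the two numbers down to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibered}}
By Lemma~\ref{lem:reembed}, the given embedding is obtained from a standard one by twists. The standard one is good by Lemma~\ref{lem:standard}. Twists preserve goodness by Proposition~\ref{prop:twist}. \qed

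\section{The monodromy theorem}\label{sec:main}

\subsection{Preliminaries}
We start with an observation about tori. If a diffeomorphism of $S^3$ preserves a torus $T$ and each of its sides, then it preserves the kernels of the maps from $H_1(T)$ to the homologies of the two sides. These kernels are infinite cyclic and together span $H_1(T)$. So only finitely many automorphisms of $H_1(T)$ arise in this way. If the diffeomorphism preserves orientation, they are $\pm1$.

Let $L$ be non-split. Its exterior has a canonical decomposition along tori into hyperbolic and Seifert fibered pieces; see \cite{Bu} for this setting. By Mostow rigidity and Waldhausen's work \cite{Wa2}, each hyperbolic piece has a finite mapping class group. Unless $L$ is the unknot or the Hopf link, every diffeomorphism of a Seifert piece is isotopic to one that preserves fibers \cite{Wa1}.

\begin{definition}
For non-split $L$, let $\Sym_0(L)$ consist of the classes that
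\begin{itemize}
\item preserve each component of $L$, each piece and each decomposing torus;
\item act trivially on $H_1$ of each decomposing torus and each boundary torus;
\item restrict to the trivial mapping class on each hyperbolic piece; and
\item preserve each exceptional fiber of each Seifert piece.
\end{itemize}
For the unknot and the Hopf link we impose only the first two conditions. For a general link, let $\Sym_0(L)$ consist of the classes that preserve each non-split summand $L_i$ and restrict to elements of $\Sym_0(L_i)$.
\end{definition}

By the remarks above, this is a normal subgroup of finite index.

\begin{lemma}\label{lem:product}
If $L$ is non-split, every class in $\Sym_0(L)$ is represented by a product of fibered twists whose supports are disjoint from one another and from $L$.
\end{lemma}

\begin{proof}
Thicken the decomposing tori and the boundary tori of the exterior to collars $T^2\times I$. Choose a representative $f$ that preserves every collar and every complementary piece. An isotopy of one piece can be damped out in the adjacent collars, so we may treat the pieces one at a time.

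On a hyperbolic piece, $f$ is isotopic to the identity by assumption. On a tubular neighbourhood of a component of $L$, it preserves the oriented core and the framing. So it is isotopic to the identity through maps that preserve the core. If $L$ is the unknot, its exterior is a solid torus on which $f$ is likewise isotopic to the identity. If $L$ is the Hopf link, we count its exterior as part of a collar.

On any other Seifert piece, make $f$ preserve fibers. The base is orientable, since $S^3$ contains no Klein bottle. As $f$ acts trivially on the homology of a boundary torus, it preserves the orientation of the fibers. Cut out invariant fibered neighbourhoods of the exceptional fibers, and put collars around them. On the homology of the new tori $f$ acts by $\pm1$ and fixes the fiber, so it acts trivially. Hence we can make $f$ the identity on these neighbourhoods as well.

What remains of the piece is a product $P\times S^1$. The group of orientation preserving diffeomorphisms of the circle retracts onto the rotations, so we may assume that $f(x,\theta)=(g(x),\theta+\chi(x))$ there. Since $f$ acts trivially on the homology of the boundary tori, $g$ preserves each oriented boundary circle of $P$, and $\chi$ has degree zero on each. A further isotopy makes $g=\mathrm{id}$ and $\chi=0$ near $\partial P$. Now $f$ is a fibered twist of $P\times S^1$.

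Finally, on each collar $f$ is now the identity near the boundary. By \cite{Wa2} it is isotopic rel boundary to a map $(z,s)\mapsto(z+\gamma(s),s)$, where $\gamma$ is a loop in $T^2$. This too is a fibered twist.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that a group acts, up to sign, on a non-zero finite dimensional rational vector space, and that each element acts by a $\pm$unipotent map. Then the unipotent representatives form a representation, which is unitriangular in a suitable basis.
\end{lemma}

\begin{proof}
Let $G$ be the Zariski closure of the group of all representatives, with both signs. It is the disjoint union of two closed sets: its unipotent elements and their negatives. So its identity component consists of unipotent elements. Conversely, in characteristic zero every unipotent element lies in the identity component. Hence the unipotent elements form a subgroup, and Kolchin's theorem provides the basis.
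\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f\in\Sym_0(L)$. A tensor product of $\pm$unipotent maps is $\pm$unipotent, so by (K4) we may assume that $L$ is non-split. Write $f=f_1\cdots f_k$ as in Lemma~\ref{lem:product}. By Theorem~\ref{thm:fibered}, each $\Kh(f_i)$ has a unipotent representative $u_i$.

The $f_i$ commute, so $u_iu_lu_i^{-1}=\pm u_l$. The left side is unipotent, so the sign is $+$. Thus the $u_i$ commute, and $\Kh(f)=\pm u_1\cdots u_k$ is $\pm$unipotent. This proves the first assertion. Every symmetry has a power in $\Sym_0(L)$, so its eigenvalues are roots of unity.

By Lemma~\ref{lem:lift}, the image of $\Sym_0(L)$ in $GL(\Kh(L;\Q))/\pm1$ is nilpotent. The kernel of $\operatorname{Aut}\Kh(L;\Z)\to GL(\Kh(L;\Q))$ is finite. An extension of a nilpotent group by a finite normal subgroup is virtually nilpotent, as one sees by passing to the centralizer of that subgroup. This proves the last assertion. \qed

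\section{Consequences}\label{sec:cons}

\subsection{Lefschetz polynomials}
Jacobsson's Lefschetz polynomial \cite{Ja} of a symmetry $f$ is
\[
\sum_{r,j}(-1)^rq^j\operatorname{tr}\bigl(\Kh(f)\mid\Kh^{r,j}(L)\bigr).
\]
It is defined up to sign, and for $f=\mathrm{id}$ it is the Jones polynomial.

\begin{corollary}
Up to sign, the Lefschetz polynomial of $f$ depends only on the class of $f$ in the finite group $\Sym(L)/\Sym_0(L)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lift}, the unipotent representatives of $\Sym_0(L)$ form a normal unipotent subgroup of the group of all representatives of $\Sym(L)$. Such a subgroup acts trivially on every composition factor of every $\Kh^{r,j}(L)$.
\end{proof}

\subsection{Braids}
Braid groups act faithfully on the categories that underlie link homology \cite{KS}. When they act on the homology of a fixed link by motions, very little of them survives.

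\begin{corollary}
Let $P$ be a disk with holes, let $P\times S^1\subset S^3$, and let $L$ be a link in the complement. Let the framed pure braid group, which is the mapping class group of $P$ rel boundary, act by $g\mapsto g\times\mathrm{id}$. For a unique choice of signs this is a unipotent representation on $\Kh(L)$. Its matrix entries are finite type invariants of pure braids.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:fibered} and Lemma~\ref{lem:lift} give the representation. Being unitriangular, it kills a power of the augmentation ideal. For pure braid groups, these powers form the Vassiliev filtration.
\end{proof}

In particular, the pseudo-Anosov motions of Section~\ref{sec:motion} act with polynomial growth, whatever link is drawn in the tube.

\subsection{Surfaces}
A surface $\Sigma\subset B^4$ with boundary $L$ determines a class $z\in\Kh(L)$ up to sign. Attaching the trace of $f^n$ in a collar gives a surface $\Sigma_n$ with the same boundary.

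\begin{corollary}
Let $f\in\Sym_0(L)$. If rational Khovanov homology distinguishes any two of the surfaces $\Sigma_n$, $n\in\Z$, then it distinguishes all of them.
\end{corollary}

\begin{proof}
The class of $\Sigma_n$ is $\pm u^nz$ with $u$ unipotent. If $u^nz=\pm u^mz$ with $n\ne m$, then $u^{n-m}z=z$. Since $\log u$ is a polynomial in $u^{n-m}-1$ without constant term, $uz=z$.
\end{proof}

\subsection{Tangles}
Here is what remains, for an arbitrary tangle, of Bar-Natan's observation that simple tangles have no automorphisms.

\begin{corollary}
Let $f$ be a diffeomorphism of a ball that fixes the boundary and preserves an oriented tangle $T$. Let $\Phi$ be the induced map of $\br T$, over $\Q$. Then $(\Phi^N-1)^k$ is null-homotopic for some $N,k\geq1$.
\end{corollary}

\begin{proof}
Regard $\br T$ as a finite complex of finitely generated projective modules over Khovanov's arc algebra \cite{Kh2}. Its homology is the direct sum of the homologies of the crossingless closures of $T$. By Theorem~\ref{thm:main}, some $\Psi=\Phi^N-1$ is nilpotent on this homology. By Fitting's lemma the complex splits into a summand on which $\Psi$ is nilpotent and a summand on which it is invertible. The second summand is acyclic, and hence contractible.
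\end{proof}

\section{Odds and ends}\label{sec:odds}

\subsection{Other cobordisms}
Theorem~\ref{thm:main} does not extend to all degree zero cobordisms from a link to itself. For the two-component unlink, the map $E$ in the proof of Lemma~\ref{lem:GLW} has an eigenvalue $\pm2$. Concordances lie between these two classes of cobordisms, and our method does not reach them.

\begin{problem}
Is every non-zero eigenvalue of the map induced by a concordance from a knot to itself a root of unity?
\end{problem}

\subsection{How nilpotent?}
Exact sequences preserve unipotence, but they lose track of commutators. So our proof gives no useful bound on the nilpotency class.

\begin{problem}
Which virtually nilpotent groups are Khovanov monodromy groups? Are they all virtually abelian?
\end{problem}

\section{Glossary of notation}

\noindent
\begin{tabular}{lll}
$\Sym(L)$ & the symmetry group of $L$ & Section 1\\
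$\pm$unipotent & unipotent, or the negative of a unipotent map & Section 1\\
fibered twist & an equivariant map of $P\times S^1$, trivial near the boundary & Section~\ref{sec:motion}\\
$\br T$ & the complex of a tangle & Section~\ref{sec:tools}\\
tame on $L$ & acting $\pm$unipotently on $\Kh(L)$ & Section~\ref{sec:tools}\\
$\KhR$, $\cS$ & $\mathfrak{gl}_2$ homology and its skein lasagna module & Section~\ref{sec:tools}\\
good & tame on all links in the complement & Section~\ref{sec:twist}\\
twist & $\pm1$ surgery on an unknot in the complement & Section~\ref{sec:twist}\\
hole & a complementary component of $P\times S^1$ & Section~\ref{sec:fibered}\\
$\Sym_0(L)$ & the finite index subgroup of Theorem~\ref{thm:main} & Section~\ref{sec:main}
\end{tabular}

\end{document}
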